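\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\y}{\mathbf y}
\newcommand{\oo}{\mathbf o}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Connecting geodesics without nonintegrability]{Multiple connecting geodesics of a Randers-Kropina metric without nonintegrability assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

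\begin{document}

\begin{abstract}
We determine when Serre's theorem on connecting geodesics holds for a Randers-Kropina metric. Under a natural completeness condition, any two points of a non-contractible manifold are joined by infinitely many geodesics if and only if any two points are joined by an admissible curve. Nothing else is assumed about the kernel of the one-form, which may be integrable, and the two points may coincide. For a Kropina metric on a compact manifold, any two points lying on an admissible loop are joined by infinitely many geodesics. Examples on spheres show that accessibility in one direction is not enough, and that the result fails if the wind of the associated Zermelo problem may be faster than the ship.
\end{abstract}
\maketitle

\section{Introduction}

A Randers-Kropina metric on a manifold $S$ measures the travel time in Zermelo's navigation problem when the wind is nowhere faster than the ship. It also describes the light cones of a spacetime $S\times\R$ in which $\partial_t$ is a causal Killing vector field \cite{CJS}. Where the wind is critical, the metric is defined only on an open half-space $\{\omega<0\}$. Thus only some curves, called \emph{admissible}, have a length, and it is not clear what remains of Serre's theorem \cite{Serre} that two points of a complete non-contractible Riemannian manifold are joined by infinitely many geodesics.

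For Kropina metrics, geodesic connectedness under a nonintegrability condition on $\ker\omega$ was proved in \cite{CMMM}, and minimizers in homotopy classes were obtained in \cite{CGMS}. The closest result to ours is due to Caponio, Javaloyes and Masiello \cite[Theorem 5.1]{CJM}, and rests on the work of Caponio, Masiello and Suhr \cite{CMS}. They obtain infinitely many geodesics from $x_0$ to $x_1$ on a non-contractible manifold under the following assumptions: $\omega\wedge\de\omega$ vanishes nowhere; $\omega$ and the brackets of $\ker\omega$ satisfy uniform bounds; an approximating Randers metric satisfies a completeness condition; and the wind is not critical at $x_0$ if $x_0=x_1$. More recently, any prescribed finite number of geodesics has been produced by deforming the metric \cite{CGM}, and connectedness of the spacetime by geodesics of arbitrary causal character has been studied in \cite{BC}.

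We keep only a weaker completeness condition, and replace the other assumptions by an obviously necessary one: any two points are joined by an admissible curve (Corollary~\ref{cor:iff}). This follows from a statement about a single pair of points (Theorem~\ref{main}). \emph{If $x_0$ and $x_1$ lie on an admissible loop, and the union of the admissible loops through $x_0$ is not contractible, then there are geodesics from $x_0$ to $x_1$ with diverging lengths.} The topological assumption is automatic if $S$ is compact and $\omega$ has no zeros (Corollary~\ref{cor:compact}). Examples~\ref{ex:S3}--\ref{ex:strong} show that the hypotheses cannot be relaxed in the natural ways. As in Serre's theorem, we do not claim that the geodesics have distinct images.

The proofs in \cite{CJM,CMS} show that a space of admissible curves has the homotopy type of the loop space of $S$. This is false in our generality, and we proceed differently. We first prove that, if the geodesics from $x_0$ to $x_1$ have bounded lengths, then the space $\PP$ of admissible curves has finitely many components and finite homological dimension (Proposition~\ref{finite}). We use broken geodesics of the spacetime, in the spirit of \cite{Milnor,Uhl}. The delicate case is that of loops at a point of critical wind, because the constant curve is then a light ray for every arrival time. We handle it with the critical groups of Gromoll and Meyer \cite{GM}.

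We then show that $\PP$ cannot have these finiteness properties. If the orbits, in the sense of Sussmann \cite{Sus}, of the directions in which the ship can drift both ways are open, then every compact family of paths can be made admissible (Proposition~\ref{flex}). The argument uses local cross-sections of the endpoint map, as do \cite{BL,CMS}. Otherwise there is a lamination of codimension one, which admissible curves cross transversally. Its holonomy shows that $\PP$ has infinitely many components or contains essential tori of every dimension (Proposition~\ref{tori}). This step was suggested by the theory of homotopy idempotents, see \cite{HH}.

\section{Randers-Kropina metrics and timelike curves}

Let $S$ be a connected manifold of dimension $m\ge2$, with a Riemannian metric $g_0$, a one-form $\omega$ and a function $\Lambda\ge0$, all smooth and such that $\Lambda+\|\omega\|^2>0$. We allow $\omega$ to have zeros. Let $d_0$ be the distance of $g_0$, and set
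\[
N=\{\Lambda=0\},\qquad \D_x=\ker\omega_x,\qquad W=-\omega^\sharp .
\]
The \emph{Randers-Kropina metric} of these data is
\[
F(v)=\frac{g_0(v,v)}{-\omega(v)+\sqrt{\Lambda g_0(v,v)+\omega(v)^2}},
\]
defined on the open set $\A=\{v\in T_xS: x\notin N\text{ or }\omega(v)<0\}$, with $F(0)=0$ outside $N$. It is a \emph{Kropina metric} if $N=S$. A piecewise smooth curve is \emph{admissible} if all its one-sided derivatives belong to $\A$. The integral curves of $W$ are admissible. Geodesics are the non-constant admissible critical curves of the energy of $F$.

We write $x\prec y$ if there is an admissible curve from $x$ to $y$. The sets $I^+(x)=\{y:x\prec y\}$ and $I^-(x)=\{y:y\prec x\}$ are non-empty, and they are open because $\A$ is open. We call $S$ \emph{navigable} if $x\prec y$ for all $x,y\in S$.

Consider on $S\times\R$ the Lorentzian metric
\begin{equation}\label{g}
g=g_0+\omega\otimes\de t+\de t\otimes\omega-\Lambda\,\de t^2 .
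\end{equation}
The vector $(v,1)$ is timelike if and only if $v\in\A$ and $F(v)<1$. In each tangent space these $v$ form an open ball with $0$ in its closure. Hence a timelike curve $(\sigma(t),t)$ stays timelike if $\sigma$ is slowed down. Also, every compact subset of $\A$ is mapped into these balls by a small dilation.

We use Fermat's principle in the following form, see \cite[Theorem 5.5]{CJS}.

\begin{theorem}\label{fermat}
If $(\sigma(t),t)$ is a lightlike pregeodesic of $g$, then either $\sigma$ is a geodesic of $F$ with $F(\dot\sigma)=1$, or $\sigma$ is constant with value in $N$. Every unit speed geodesic of $F$ arises in this way.
\end{theorem}

Since $\Lambda\ge0$, we have $\de\Lambda=0$ on $N$. Therefore $t\mapsto(x,t)$ is an affinely parametrized lightlike geodesic for every $x\in N$.

Fix $x_0,x_1\in S$. Our completeness assumption is the following.
\begin{equation}\label{C}\tag{C}
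\parbox{0.82\textwidth}{For each $r>0$, the admissible curves from $x_0$ to $x_1$ of $F$-length at most $r$ are contained in a compact subset of $S$.}
\end{equation}

\begin{remark}\label{aboutC}
Condition \eqref{C} holds if $S$ is compact or if $g$ is globally hyperbolic. It also follows from condition $(\star)$ of \cite{CJM}. The latter requires compact intersections of closed forward and backward balls for the Randers metric $F_\eps$ obtained by replacing $\Lambda$ with $\Lambda+\eps$, for some $\eps>0$, and $F_\eps\le F$ on $\A$.
\end{remark}

Let $\PP=\PP(x_0,x_1)$ be the set of piecewise smooth curves $\sigma\colon[0,T]\to S$ from $x_0$ to $x_1$, with arbitrary $T=T(\sigma)>0$, such that $(\sigma(t),t)$ is timelike. We give it the distance
\[
|T(\sigma)-T(\sigma')|+\max_{s\in[0,1]}d_0\big(\sigma(sT(\sigma)),\sigma'(sT(\sigma'))\big),
\]
and we set $\PP^b=\{\sigma\in\PP:T(\sigma)\le b\}$. Concatenation of such curves, written from left to right, is continuous and associative. Homology is singular homology, with coefficients in a field $\F$ unless a local system of $\F$-vector spaces is indicated.

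\section{The approximation with broken geodesics}

Throughout this section we assume that \eqref{C} holds and that \emph{all geodesics from $x_0$ to $x_1$ have length less than some number $a>0$}. We are free to increase $a$.

Fix $b>a$. Let $K$ be a compact set containing the curves of $\PP^b$, and let $O$ be a relatively compact open neighbourhood of $K$. For $x\in O$, $d_0(x,y)<\delta$ and $|\tau|<\tau_0$, with $\delta$ and $\tau_0$ small, the function
\[
f(x,y,\tau)=g(v,v),\qquad v=\exp_{(x,0)}^{-1}(y,\tau),
\]
is smooth. Causal curves have locally bounded speed with respect to $t$, so those of short duration stay in convex neighbourhoods. Hence, after decreasing $\tau_0$, the following holds for $x\in O$ and $0<\tau<\tau_0$ (see \cite[Lemma 14.2]{ON}). There is a future-pointing timelike curve from $(x,0)$ to $(y,\tau)$ if and only if $d_0(x,y)<\delta$ and $f(x,y,\tau)<0$, and in that case $d_0(x,y)\le\delta/2$.

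Choose $n\geq2$ with $b/n<\tau_0$. Let $M$ be the manifold of the points $\y=(y_1,\dots,y_{n-1})\in O^{n-1}$ with $d_0(y_{i-1},y_i)<\delta$ for $1\le i\le n$, where $y_0=x_0$ and $y_n=x_1$. For $0<T\le b$ put
\[
f_i(\y,T)=f(y_{i-1},y_i,T/n),\qquad X_T=\{\y\in M:f_i(\y,T)<0\text{ for }1\le i\le n\}.
\]
The sets $X_T$ are open and increase with $T$. They are relatively compact in $M$, because their points have $y_i\in K$ and $d_0(y_{i-1},y_i)\le\delta/2$.

\begin{lemma}\label{model}
The map $\sigma\mapsto(\sigma(iT(\sigma)/n))_{i}$ is a homotopy equivalence $\PP^T\to X_T$ for each $T\le b$. These maps commute with the inclusions.
\end{lemma}
\begin{proof}
Slowing down retracts $\PP^T$ by deformation onto the curves of duration exactly $T$, and does not change the map. Broken timelike geodesics, parametrized by $t$, give a right inverse. It is a homotopy inverse: for $\lambda\in[0,1]$, replace $(\sigma(t),t)$ on each interval $[(i-1)T/n,(i-1+\lambda)T/n]$ by the timelike geodesic with the same endpoints.
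\end{proof}

Let $(\y,T)$ satisfy $f_i\le0$ for all $i$, and call $i$ \emph{active} if $f_i(\y,T)=0$. We say that $(\y,T)$ is \emph{regular} if there is $v\in T_\y M$ with $\de f_i(v)<0$ for all active $i$. By separation of convex sets, this fails exactly when
\begin{equation}\label{mult}
\textstyle\sum_i\lambda_i\,\de_\y f_i=0
\end{equation}
for some $\lambda_i\ge0$, not all zero, which vanish if $i$ is not active. We refer to $x_0=x_1\in N$ as the \emph{exceptional case}, and then we write $\oo=(x_0,\dots,x_0)$.

\begin{lemma}\label{regular}
If $T\in[a,b]$ and $(\y,T)$ is not regular, then we are in the exceptional case and $\y=\oo$.
\end{lemma}
\begin{proof}
Let $\gamma_i\colon[0,1]\to S\times\R$ be the short geodesic from $(y_{i-1},(i-1)T/n)$ to $(y_i,iT/n)$. Then
\begin{equation}\label{first}
\de f_i(v)=2g(\dot\gamma_i(1),v_i)-2g(\dot\gamma_i(0),v_{i-1}),\qquad v_0=v_n=0 .
\end{equation}
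By \eqref{mult}, the vector $\lambda_i\dot\gamma_i(1)-\lambda_{i+1}\dot\gamma_{i+1}(0)$ is orthogonal to a spacelike slice, so it is timelike or zero. Each of its two terms is future-pointing lightlike or zero, and a difference of such vectors is never timelike. Thus it is zero. It follows that all $\lambda_i$ are positive and that the $\gamma_i$ form an unbroken lightlike pregeodesic. Now apply Theorem~\ref{fermat}.
\end{proof}

We next describe the exceptional case near $\oo$. Let $\Lambda''\ge0$ be the Hessian of $\Lambda$ at $x_0$. On $H^1_0([0,1],\D_{x_0})$ consider the quadratic form
\[
Q_T(v)=\int_0^1\Big(\frac1T\,g_0(v',v')+\de\omega(v,v')-\frac T2\,\Lambda''(v,v)\Big)\de s,
\]
with all tensors evaluated at $x_0$. Let $k(T)$ and $\nu(T)$ be its index and nullity. We call $T$ \emph{degenerate} if $\nu(T)>0$. Since $\partial_TQ_T$ is negative definite, the degenerate times are isolated and $k$ is locally constant away from them. Moreover, $k$ equals $k(c)$ just before a degenerate time $c$, and $k(c)+\nu(c)$ just after it. These notions do not depend on $b$ or $n$. We take $a$ and $b$ non-degenerate, and we set $Y_T=X_T\cup\{\oo\}$. Outside the exceptional case, we set $Y_T=X_T$ and no time is called degenerate.

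\begin{lemma}\label{normal}
In the exceptional case, let $\tau_0$ be small enough and let $c\in[a,b]$. Near $(\oo,c)$ there are coordinates $(w,\xi_+,\xi_-,\eta,T)$, with $w\in\R^{n-1}$, $\xi_-\in\R^{k(c)}$ and $\eta\in\R^{\nu(c)}$, in which $(\oo,T)=(0,T)$ and
\[
w_i=-\mu_if_i\quad(i<n),\qquad f_n=\sum_i w_i+|\xi_+|^2-|\xi_-|^2+\phi(\eta,T).
\]
Here the $\mu_i$ are positive smooth functions, and $\phi$ and $\de_\eta\phi$ vanish for $\eta=0$. Moreover, $\de^2_\eta\phi(0,c)=0$ and $\partial_T\de^2_\eta\phi(0,c)$ is negative definite.
\end{lemma}
\begin{proof}
Put $\tau=T/n$. By \eqref{first}, at $\oo$ we have $f_i=0$ and $\de f_i(v)=2\tau\,\omega(v_i-v_{i-1})$. Thus $\sum_i\de f_i=0$, while $\de f_1,\dots,\de f_{n-1}$ are independent with common kernel $\D_{x_0}^{n-1}$. Complete $f_1,\dots,f_{n-1},T$ to a coordinate system by a linear projection $\xi$ onto $\D_{x_0}^{n-1}$, taken in a fixed chart centred at $\oo$. Let $\psi(\xi,T)$ be the restriction of $f_n$ to $\{f_1=\dots=f_{n-1}=0\}$. By Hadamard's lemma, $f_n=\psi-\sum_{i<n}\mu_if_i$ with $\mu_i(\oo,T)=1$. This defines $w$.

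The point $\xi=0$ is critical for $\psi(\cdot,T)$, and the Hessian there is that of $\sum_if_i$ restricted to $\D_{x_0}^{n-1}$. To compute it, write a curve near $s\mapsto(x_0,\tau s)$ as $(v(s),\tau s+\vartheta(s))$ in a chart, with $\vartheta(0)=\vartheta(1)=0$. The quadratic part of $\int_0^1g(\dot\gamma,\dot\gamma)\de s$ is
\[
\int_0^1\Big(g_0(v',v')+2\omega(v')\vartheta'+2\tau(D_v\omega)(v')-\frac{\tau^2}2\Lambda''(v,v)\Big)\de s .
\]
The quadratic part of $f$ is the stationary value of this functional for given $v(0)$ and $v(1)$. Stationarity in $\vartheta$ says that $\omega(v')$ is constant. So, if $v(0),v(1)\in\D_{x_0}$, then $v$ takes values in $\D_{x_0}$. For small $\tau$ it is the unique minimizer among such curves. Rescale, sum over $i$, and note that $\int2(D_v\omega)(v')=\int\de\omega(v,v')$ on $H_0^1$. We find that the quadratic part of $\psi(\cdot,T)$ is $\tau\bar Q_T$, where
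\[
\bar Q_T(v_1,\dots,v_{n-1})=\min\{Q_T(v):v(i/n)=v_i\text{ for all }i\}.
\]
As $Q_T$ is positive definite on the curves vanishing at all $i/n$, the form $\bar Q_T$ has index $k(T)$ and nullity $\nu(T)$. Differentiating at the minimizer shows that $\partial_T\bar Q_T$ is negative definite.

The splitting lemma, with parameters $\eta\in\ker\bar Q_c$ and $T$, now gives the coordinates. The Hessian of $\phi(\cdot,T)$ at $0$ is a Schur complement of $2\tau\bar Q_T$ whose off-diagonal blocks vanish at $T=c$. Its derivative at $c$ is therefore the restriction of $2\tau\,\partial_T\bar Q_T|_{T=c}$ to $\ker\bar Q_c$.
\end{proof}

We recall a consequence of the shifting theorem \cite{GM}, see \cite[Corollary 8.4]{MW}. Let $0$ be an isolated critical point of a smooth function $u$, with $u(0)=0$, index $k$ and nullity $\nu$. If its critical group $H_j(\{u<0\}\cup\{0\},\{u<0\})$ is non-zero for $j=k$, or for $j=k+\nu$, then this group is $\F$ and all the other critical groups vanish. We write $\F[j]$ for a copy of $\F$ in degree $j$.

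\begin{lemma}\label{local}
In the exceptional case, let $c\in[a,b]$, $k=k(c)$, $\nu=\nu(c)$ and $G=H_*(Y_c,X_c)$.
\begin{enumerate}
\item If $\nu=0$, then $\oo$ has arbitrarily small neighbourhoods $B$ with $Y_c\cap B$ contractible and $X_c\cap B\simeq S^{k-1}$. In particular $G=\F[k]$.
\item If $G_j\ne0$ for $j=k$ or for $j=k+\nu$, then $G=\F[j]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By excision we may work near $\oo$, where $X_c=\{w_i>0,\ \sum w_i<-\psi\}$ and $\psi=|\xi_+|^2-|\xi_-|^2+\phi(\eta,c)$. Move each $w_i$ linearly to $-\psi/n$, and then shrink $\xi_+$ to $0$. This reduces the pair $(Y_c,X_c)$ to $(E\cup\{0\},E)$, where $E=\{\phi(\eta,c)<|\xi_-|^2\}$. Part (1) follows.

Let $\nu>0$. The critical point $0$ of $\phi(\cdot,c)$ need not be isolated, so we replace this function by a better one. Let $E'=\{\xi_-\ne0\text{ or }\phi(\eta,c)<0\}$. Where $\xi_-\neq0$, multiply $\xi_-$ by
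\[
\max\big\{1,\ \lambda\sqrt{2\max\{\phi,0\}}\big/|\xi_-|\big\},\qquad\lambda\in[0,1],
\]
and leave the other points fixed. This homotopy is continuous on $E'\cup\{0\}$, preserves $E$ and $E'$, and ends by mapping $E'$ into $E$. Thus $G=H_*(E'\cup\{0\},E')$. In particular, $G$ depends only on $k$ and on the germ of the set $\{\phi(\cdot,c)<0\}$, up to homeomorphisms of $(\R^\nu,0)$.

Write $\eta=r\theta$ with $|\theta|=1$. The function $r^{-2}\phi(r\theta,T)$ is smooth up to $r=0$. At $r=0$, $T=c$ it vanishes and has negative $T$-derivative. Hence there is a smooth function $\ell(r,\theta)$, with $\ell(0,\theta)=c$, such that $\phi(r\theta,T)$ has the sign of $\ell(r,\theta)-T$ for small $r>0$ and $T$ near $c$. If $\ell$ had a critical point with $r>0$, then $\phi$ and $\de_\eta\phi$ would vanish at $(r\theta,\ell)$. The point with these coordinates and with $w=0$, $\xi_\pm=0$ would not be regular, contrary to Lemma~\ref{regular}.

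Consequently $\tilde\phi(r\theta)=\ell(e^{-1/r},\theta)-c$ is smooth, is flat at $0$, and has an isolated critical point there. The germs of $\{\tilde\phi<0\}$ and $\{\phi(\cdot,c)<0\}$ correspond under a radial homeomorphism. So $G$ is the critical group of $\tilde\phi(\eta)-|\xi_-|^2$, and the result recalled above gives (2).
\end{proof}

\begin{lemma}\label{deform}
Let $a\le T_0<T_1\le b$, and suppose that $(T_0,T_1)$ contains no degenerate time.
\begin{enumerate}
\item If $T_0$ is non-degenerate, the inclusion $X_{T_0}\to X_{T_1}$ is a weak homotopy equivalence.
\item If $T_1$ is non-degenerate, the inclusion $Y_{T_0}\to Y_{T_1}$ is a homotopy equivalence.
\end{enumerate}
Moreover, $X_a$ has finitely many components.
\end{lemma}
\begin{proof}
Suppose first that $T_1$ is non-degenerate. Let
\[
\mathcal X=\{(\y,T):T_0\le T\le T_1,\ \y\in X_T\},
\]
and define $\mathcal Y$ in the same way from the $Y_T$. By monotonicity, the projections $\mathcal X\to X_{T_1}$ and $\mathcal Y\to Y_{T_1}$ are homotopy equivalences. Let $\mathcal C$ be the compact set $\overline{\mathcal Y}$, with the point $(\oo,T_0)$ removed if $T_0$ is degenerate. Near $\mathcal C$ there is a smooth vector field $\Xi$ with the following properties:
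\begin{itemize}
\item $\Xi T=-1$, and in the exceptional case $\Xi$ is tangent to $\{\oo\}\times\R$;
\item near each point of $\mathcal C$ we have $\Xi f_i\le\mathrm{const}\cdot|f_i|$ for the indices $i$ active at that point.
\end{itemize}
Indeed, near a regular point we take $\lambda v-\partial_T$ with $\lambda$ large. Near $(\oo,T)$ we take the coordinate field $-\partial_T$ of Lemma~\ref{normal}. Then we use a partition of unity.

By Gronwall's inequality, a flow line starting in $\mathcal X$ cannot reach a point of $\mathcal C$ where some $f_i$ vanishes. If $T_0$ is non-degenerate, the flow therefore retracts $\mathcal X$ and $\mathcal Y$ by deformation onto their slices at $T_0$.

If $T_0$ is degenerate, the flow lines are still defined for $T>T_0$, and $\Xi$ is bounded on $\mathcal C$ outside any neighbourhood of $(\oo,T_0)$. So for each $r>0$ there is $\eps>0$ with this property: a flow line which is $r$-close to $\oo$ at a level $T<T_0+\eps$ remains $2r$-close to $\oo$ at all lower levels. Hence each flow line in $\mathcal Y$ either extends to a point of $X_{T_0}\times\{T_0\}$ or converges to $(\oo,T_0)$. The same property shows that the extended flow is continuous. This proves (2).

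It remains to prove (1) for degenerate $T_1$. This follows from the previous case, since $X_{T_1}$ is the increasing union of the open sets $X_T$, $T<T_1$.

Finally, let $\y\in\overline{X_a}$ be such that $(\y,a)$ is regular. Translation along $v$ in a chart pushes all points of $X_a$ near $\y$, within $X_a$, into one ball contained in $X_a$. Thus a neighbourhood of $\y$ meets only one component. By Lemma~\ref{local}, a neighbourhood of $\oo$ meets at most two. We conclude by compactness.
\end{proof}

\begin{proposition}\label{finite}
Assume that \eqref{C} holds and that the geodesics from $x_0$ to $x_1$ have bounded lengths. Then $\PP$ has finitely many path components. Moreover, for every field $\F$ there is $d$ such that $H_q(\PP;\LL)=0$ for all $q>d$ and all local systems $\LL$ of $\F$-vector spaces.
\end{proposition}
\begin{proof}
By Lemmas~\ref{model} and \ref{deform}, for every non-degenerate choice of $a$ the space $\PP^a$ has both properties, with a bound $d(a)$. Also, $H_*(\PP;\LL)$ is the direct limit of the groups $H_*(\PP^b;\LL)$. If there are finitely many degenerate times, we take $a$ larger than all of them and apply Lemma~\ref{deform}(1).

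Otherwise $k(T)\to\infty$, and we may assume $k(a)\ge3$. For a degenerate $c\in(a,b)$, take $c^-<c<c^+$ close to $c$. Consider the maps induced by inclusion,
\[
\F[k(c)]=H_*(Y_{c^-},X_{c^-})\xrightarrow{\ \alpha_c\ }H_*(Y_c,X_c)\xrightarrow{\ \beta_c\ }H_*(Y_{c^+},X_{c^+})=\F[k(c)+\nu(c)].
\]
By Lemma~\ref{local}, each of them is zero or an isomorphism, and at most one is non-zero. By Lemma~\ref{deform} and the five lemma, $\beta_c\ne0$ if and only if $H_*(\PP^{c^+},\PP^{c^-})=0$. This condition does not depend on $b$ or $n$.

We claim that, \emph{if $c<c'$ are consecutive degenerate times and $\beta_c=0$, then $\alpha_{c'}\ne0$.} Let $T\in(c,c')$, and let $z$ generate $H_*(Y_T,X_T)$. If $\alpha_{c'}z=0$, then $\partial z$ vanishes in $H_*(X_{c'})\cong H_*(X_T)$. So $z$ comes from $H_*(Y_T)\cong H_*(Y_c)$, and hence lies in the image of $\beta_c$. This proves the claim.

Thus, once some $\beta_c$ vanishes, all later $\alpha_{c'}$ are non-zero. After increasing $a$, one of the following holds for all $b$: every $\beta_c$ with $a<c<b$ is an isomorphism, or every $\alpha_c$ with $a<c<b$ is an isomorphism.

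Transfer $\LL$ to $X_b$ by Lemma~\ref{model}. It extends to $Y_b$, because $S^{k(b)-1}$ is simply connected. By excision to a neighbourhood of $\oo$, the maps $\alpha_c$ and $\beta_c$ with coefficients in $\LL$ are the previous ones tensored with the stalk $\LL_\oo$.

In the first alternative, Lemma~\ref{deform} and the five lemma give $H_*(X_a;\LL)\cong H_*(X_b;\LL)$ for all non-degenerate $b$, and we are done. In the second they give $H_*(Y_a;\LL)\cong H_*(Y_b;\LL)$. By Lemma~\ref{local}(1), $H_q(X_b;\LL)\cong H_q(Y_b;\LL)$ as soon as $k(b)>q+1$. Hence $H_q(\PP;\LL)=0$ for $q>\max\{d(a),k(a)\}$. Since $k(a)\ge3$, we also get $H_0(\PP)\cong H_0(\PP^a)$.
\end{proof}

\section{Accessibility and the topology of admissible curves}

No completeness is needed in this section. Let $\mathcal V$ be the space of compactly supported smooth vector fields $V$ such that $\omega(V)=0$ on $N$. For such $V$ and any $\eps>0$, the field $V+\eps W$ takes values in $\A$. Let $\mathcal G$ be the group generated by the time-one maps $e^V$, $V\in\mathcal V$. Following \cite{Sus}, put
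\[
\Delta_x=\operatorname{span}\{(\varphi_*V)_x:\varphi\in\mathcal G,\ V\in\mathcal V\},\qquad \ZZ=\{x\in S:\Delta_x\ne T_xS\}.
\]
The set $\ZZ$ is closed, $\mathcal G$-invariant and contained in $N$, and $\Delta=\D$ on $\ZZ$. The orbit of a point $x\notin\ZZ$ is a neighbourhood of $x$.

Let $z\in\ZZ$. Choose $V_1,\dots,V_{m-1}\in\mathcal V$ spanning $\D$ near $z$. The map
\[
(u,h)\longmapsto e^{u_1V_1}\circ\dots\circ e^{u_{m-1}V_{m-1}}\big(e^{hW}(z)\big),
\]
restricted to a small cube on which $\de h(W)>0$, is a chart. We call it a \emph{box} centred at $z$. Every $\mathcal G$-invariant set meets the box in a union of level sets of $h$. The level sets contained in $\ZZ$ are called \emph{plaques}.

On a plaque the fields $\partial_{u_i}$ belong to $\Delta=\D$. So plaques are integral manifolds of $\D$, and $\de h>0$ on $\A$ at their points. It follows that an admissible arc in the box meets each plaque at most once, passing from lower to higher values of $h$. Two plaques through the same point agree near it, since both are locally invariant under the flows of the $V_i$. Hence the open subsets of plaques define a Hausdorff topology on $\ZZ$, the \emph{leaf topology}.

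The next lemma extends a result on Kropina metrics in the Appendix of \cite{CGMS}.

\begin{lemma}\label{boundary}
The boundary of $I^\pm(x)$ is contained in $\ZZ$. In a box centred at one of its points, $I^\pm(x)=\{\pm h>0\}$.
\end{lemma}
\begin{proof}
Let $y\in I^+(x)$ and $y'=e^V(y)$ with $V\in\mathcal V$. For small $\eps>0$, the point $e^{-(V+\eps W)}(y')$ is close to $y$, so it belongs to $I^+(x)$. Hence $y'\in I^+(x)$. Thus $I^+(x)$ and its boundary are $\mathcal G$-invariant. The boundary has empty interior, so it lies in $\ZZ$.

In a box centred at a boundary point, $I^+(x)=h^{-1}(J)$ for an open set $J$ with $0\in\partial J$. Since $h\mapsto e^{hW}(z)$ is admissible, $J$ contains all values larger than any of its elements. So $J=\{h>0\}$. The proof for $I^-(x)$ is the same.
\end{proof}

Let $\Omega$ be the space of continuous paths $[0,1]\to S$ from $x_0$ to $x_1$. Linear reparametrization gives a continuous map $\PP\to\Omega$.

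\begin{proposition}\label{flex}
If $\ZZ=\emptyset$, then every continuous map from a compact space to $\Omega$ is homotopic to one that factors through $\PP$. In particular, $H_*(\PP)\to H_*(\Omega)$ is onto.
\end{proposition}
\begin{proof}
Let $\beta$ be an integral curve of $W$ from some point $x'$ to $x_1$. Up to homotopy, the given family has the form $\gamma_\zeta\beta$, where $\gamma_\zeta$ is a compact family of paths from $x_0$ to $x'$. Let $K$ be the union of their images. Choose $\varphi_j\in\mathcal G$ and $V_j\in\mathcal V$, $1\le j\le r$, such that the fields $\varphi_{j*}V_j$ span $TS$ over $K$. For $u\in\R^r$ set
\[
\Phi_u=(\varphi_re^{u_rV_r}\varphi_r^{-1})\circ\dots\circ(\varphi_1e^{u_1V_1}\varphi_1^{-1}).
\]
For $x\in K$, the map $u\mapsto\Phi_u(x)$ is a submersion at $0$. Restrict it to the orthogonal complement of the kernel of its differential and apply the inverse function theorem. We obtain a continuous function $u(x,y)$, defined for $x\in K$ and $y$ uniformly close to $x$, with $u(x,x)=0$ and $\Phi_{u(x,y)}(x)=y$.

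Write each $\varphi_j$ as a product of maps $e^V$. Following the successive flows gives a path $\Gamma(x,u)$ from $x$ to $\Phi_u(x)$, made of a fixed number of integral curves of fields in $\mathcal V$. The path $\Gamma(x,0)$ is a product of paths each followed by its reverse, so it contracts canonically. Consider $\Gamma(x,\lambda u)$ followed by $s\mapsto\Phi_{su}(x)$, $s\in[\lambda,1]$. Letting $\lambda$ go from $1$ to $0$ shows that $\Gamma(x,u)$ is homotopic to $s\mapsto\Phi_{su}(x)$, $s\in[0,1]$, with fixed endpoints and continuously in $(x,u)$. The last path has small diameter when $u$ is small.

Put $y_i=\gamma_\zeta(i/n)$ with $n$ large, and concatenate the paths $\Gamma(y_{i-1},u(y_{i-1},y_i))$. The resulting family is homotopic to one uniformly close to $\gamma_\zeta$, and hence to $\gamma_\zeta$ itself.

Now add $\eps W$ to each of the vector fields used, still starting from $x_0$. For small $\eps>0$ we get a uniformly close family of admissible curves, whose endpoints $y$ are near $x'$. Since $\A$ is open, $\beta$ belongs to a smooth family of admissible curves from $y$ to $x_1$, for $y$ near $x'$. Append these curves. We obtain a family homotopic to the given one, with velocities in a compact subset of $\A$. After being slowed down by a fixed factor, it lies in $\PP$.
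\end{proof}

When $\ZZ\neq\emptyset$, we keep track of the crossings of $\ZZ$. For $\sigma\in\PP$, let $E(\sigma)=\sigma^{-1}(\ZZ)\subset[0,T(\sigma)]$. A \emph{lift} of a path $\sigma_\lambda$ in $\PP$ is a continuous function $s_\lambda\in E(\sigma_\lambda)$ such that $\sigma_\lambda(s_\lambda)$ is continuous in the leaf topology.

\begin{lemma}\label{holonomy}
Every path $(\sigma_\lambda)_{\lambda\in[0,1]}$ in $\PP$ has a unique lift with a given initial value in $E(\sigma_0)$. The resulting \emph{holonomy} $E(\sigma_0)\to E(\sigma_1)$ is an increasing bijection. It depends only on the homotopy class of the path with fixed ends.
\end{lemma}
\begin{proof}
Prolong all the curves of $\PP$ by two fixed admissible arcs, one before $x_0$ and one after $x_1$. Let $s\in E(\sigma)$. Take a box centred at $\sigma(s)$ and a small compact interval $J$ around $s$. There is $\eps>0$ such that every $\sigma'$ near $\sigma$ maps $J$ into the box, with $h<-\eps$ at the left end and $h>\eps$ at the right end. Therefore:
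\begin{itemize}
\item[$(*)$] each plaque with $|h|<\eps$ is met by $\sigma'|_J$ at exactly one instant, which depends continuously on $\sigma'$.
\end{itemize}
If $s=0$ or $s=T(\sigma)$, then for the central plaque this instant is $0$ or $T(\sigma')$, respectively.

Give $\hat\PP=\{(\sigma,s):s\in E(\sigma)\}$ the coarsest topology for which $\sigma$, $s$ and $\sigma(s)$ are continuous, the last in the leaf topology. By $(*)$, the projection $\hat\PP\to\PP$ is a local homeomorphism of Hausdorff spaces. So lifts exist locally and are unique.

Suppose that a lift is defined on $[0,\lambda_*)$, and let $s_*$ be an accumulation point of $s_\lambda$ as $\lambda\to\lambda_*$. Since $\ZZ$ is closed, we can apply $(*)$ at $(\sigma_{\lambda_*},s_*)$. For some $\lambda'$ arbitrarily close to $\lambda_*$, the instant $s_{\lambda'}$ is interior to $J$ and $\sigma_{\lambda'}(s_{\lambda'})$ lies on a plaque with $|h|<\eps$. By uniqueness, the lift agrees on $[\lambda',\lambda_*)$ with the instant at which that plaque is crossed. Hence it extends to $\lambda_*$.

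Thus all paths lift, in both directions. Distinct lifts never meet, so the holonomy is an increasing bijection. Homotopy invariance is the monodromy theorem for local homeomorphisms \cite[Theorem 4.10]{For}.
\end{proof}

Holonomy is compatible with concatenation of curves: a lift for one factor, translated by the duration of the preceding factors, is a lift for the product.

\begin{proposition}\label{tori}
Let $S$ be navigable and $\ZZ\ne\emptyset$. Then either $\PP$ has infinitely many path components, or for every $q\geq1$ and every field $\F$ there is a local system $\LL$ with $H_q(\PP;\LL)\ne0$.
\end{proposition}
\begin{proof}
Choose $\alpha\in\PP(x_0,x_1)$ and $\beta\in\PP(x_1,x_0)$ such that $\beta(s_0)\in\ZZ$ for some $s_0$. Put $\gamma_j=\alpha(\beta\alpha)^j$. If $\PP$ has finitely many path components, there is a path $\sigma_\lambda$ in $\PP$ from $\gamma_i$ to $\gamma_j$, for some $i<j$. Since $\gamma_i\beta\gamma_j=\gamma_j\beta\gamma_i$, the path
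\[
L(\lambda)=\sigma_\lambda\,\beta\,\sigma_{1-\lambda}
\]
is a loop in $\PP$. It has the lift $s_\lambda=T(\sigma_\lambda)+s_0$. So its holonomy $\rho$ sends $s=T(\gamma_i)+s_0$ to $T(\gamma_j)+s_0>s$. Since $\rho$ is increasing, $\rho^l(s)\ne s$ for all $l\in\Z\setminus\{0\}$.

Consider the map
\[
\mathbb T^q\to\PP,\qquad(\lambda_1,\dots,\lambda_q)\mapsto L(\lambda_1)\,\beta\,L(\lambda_2)\,\beta\cdots\beta\,L(\lambda_q).
\]
The holonomy of $(l_1,\dots,l_q)\in\pi_1(\mathbb T^q)$ acts as $\rho^{l_r}$ on the crossings of the $r$-th factor $L(0)$. Hence the map is injective on fundamental groups.

Replace $\PP$ by a CW approximation, and let $\tilde\PP$ be the covering of the relevant component that corresponds to this subgroup $\Z^q$. The torus lifts to $\tilde\PP$. As $\mathbb T^q$ is a $K(\Z^q,1)$, the lift has a left homotopy inverse. Thus $H_q(\tilde\PP;\F)\neq0$. This group is $H_q(\PP;\LL)$, where $\LL$ is the local system spanned by the fibres of the covering.
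\end{proof}

\section{Multiple geodesics between two points}

We can now prove the main result.

\begin{theorem}\label{main}
Let $(S,F)$ be a Randers-Kropina space, and let $x_0,x_1\in S$ be two points, possibly equal. Assume that
\begin{itemize}
\item[(a)] $x_0\prec x_1\prec x_0$;
\item[(b)] condition \eqref{C} holds;
\item[(c)] the open set $U=\{x\in S:x_0\prec x\prec x_0\}$ is not contractible.
\end{itemize}
Then there is a sequence of geodesics from $x_0$ to $x_1$ whose $F$-lengths diverge. Assumption {\rm(c)} can be omitted if $F$ is a Kropina metric and $\ker\omega$ is integrable.
\end{theorem}
\begin{proof}
An admissible curve between two points of $U$ is contained in $U$. Thus $U$ is connected and navigable, and $\PP$ is the same for $U$ as for $S$. We apply Section~4 to the Randers-Kropina space $U$, and we show that the conclusion of Proposition~\ref{finite} fails.

If the set $\ZZ$ of $U$ is non-empty, this is Proposition~\ref{tori}, and (c) is not used. For a Kropina metric with integrable kernel, $\mathcal G$ preserves the foliation, so $\ZZ=U$.

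Suppose that $\ZZ=\emptyset$. By Proposition~\ref{flex}, $H_*(\PP)$ surjects onto the homology of the based loop space of $U$. If $\pi_1(U)$ is infinite, $\PP$ has infinitely many path components.

If $\pi_1(U)$ is finite, the universal covering $\tilde U$ is not contractible. This follows from (c) and from the fact that a non-trivial finite group has no finite dimensional classifying space. By the theorems of Hurewicz and Whitehead and by universal coefficients, $\tilde U$ has non-zero reduced homology over some field $\F$. A theorem of Serre \cite[Ch.~IV, Proposition 11]{Serre} states that, if a simply connected space has non-zero reduced $\F$-homology which vanishes in all large degrees, then its loop space has non-zero $\F$-homology in infinitely many degrees. The loop space of $\tilde U$ is a component of that of $U$. Hence $H_q(\PP;\F)\ne0$ for infinitely many $q$.
\end{proof}

By Theorem~\ref{fermat}, these geodesics give lightlike geodesics from $(x_0,0)$ to the line $\{x_1\}\times\R$, different from that line and with diverging arrival times.

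\begin{corollary}\label{cor:iff}
Let $S$ be non-contractible, and let \eqref{C} hold for all pairs of points. Then the following are equivalent:
\begin{enumerate}
\item $S$ is navigable;
\item for all $x_0,x_1\in S$, possibly equal, there are geodesics from $x_0$ to $x_1$ with diverging lengths.
\end{enumerate}
Both hold if $N$ contains no embedded hypersurface which is closed in $S$ and tangent to $\ker\omega$. In particular, they hold if $\omega\wedge\de\omega$ has no zeros on $N$.
\end{corollary}
\begin{proof}
If (1) holds, then $U=S$ in Theorem~\ref{main}, and (2) follows. The converse is clear. If $I^+(x)\ne S$ for some $x$, then by Lemma~\ref{boundary} its boundary is a hypersurface of the stated kind. The form $\omega\wedge\de\omega$ vanishes along any such hypersurface.
\end{proof}

Together with Remark~\ref{aboutC}, this corollary contains \cite[Theorem 5.1]{CJM}. The Euler characteristic argument in the next proof is the classical one for Novikov components of foliations, cf.\ \cite{Goo}.

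\begin{corollary}\label{cor:compact}
Let $S$ be compact and let $\omega$ have no zeros, as happens for every Kropina metric. If $x_0$ and $x_1$, possibly equal, lie on an admissible loop, then there are geodesics from $x_0$ to $x_1$ with diverging lengths.
\end{corollary}
\begin{proof}
We only have to check (c) for $U=I^+(x_0)\cap I^-(x_0)$. By Lemma~\ref{boundary}, a point of $\partial I^+(x_0)\cap\partial I^-(x_0)$ is not in $\overline U$. So $\overline U$ is a compact manifold with interior $U$, and $W$ is transverse to its boundary. Suppose that $U$ is contractible. Then so is $\overline U$, and by Lefschetz duality its boundary is non-empty and connected, since $m\ge2$. Hence one of the fields $\pm W$ points outwards along the whole boundary. It has no zeros, so $\chi(\overline U)=0$ by the Poincar\'e--Hopf theorem. This is a contradiction.
\end{proof}

We end with three examples. In them we use that the lightlike pregeodesics $(\sigma(t),t)$ of \eqref{g} are given by the projections $\sigma$ of the trajectories in $T^*S\setminus0$ of the Hamiltonian
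\[
H(p)=\sqrt{\Lambda+\|W\|^2}\,\|p\|+p(W).
\]

\begin{example}\label{ex:S3}
\emph{The assumption $x_0\prec x_1$ is not enough in Corollary~\ref{cor:compact}, even for an analytic Kropina metric.} Write the points of the round sphere $S^3$ as $(e^{i\theta_1}\cos r,e^{i\theta_2}\sin r)$, $0\le r\le\pi/2$. Take $\Lambda=0$ and the unit vector field
\[
W=\sin2r\,\partial_r+\cos2r\,(\partial_{\theta_1}+\partial_{\theta_2}).
\]
Let $x_0=(1,0)$ and $x_1=(0,1)$. The momenta $p_{\theta_1}$ and $p_{\theta_2}$ are conserved. They vanish over $x_1$ and over $x_0$, respectively. Hence, along a geodesic from $x_0$ to $x_1$,
\[
\dot r=\pm1+\sin2r,\qquad\dot\theta_1=\dot\theta_2=\cos2r .
\]
The sign is $+$ until the circle $r=\pi/2$ is reached, which happens in finite time. Afterwards the sign is $-$, and $r$ decreases to $\pi/4$ for all later times. By rotational symmetry, the initial directions correspond bijectively to the points of that circle. So there is \emph{exactly one} geodesic from $x_0$ to $x_1$.
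\end{example}

\begin{example}\label{ex:S2}
\emph{In Theorem~\ref{main} one cannot replace $U$ by $S$ in {\rm(c)}, and in Corollary~\ref{cor:compact} one cannot allow zeros of $\omega$.} On the round sphere $S^2$, let $r$ be the distance from the north pole $x_0$. Take $W=-\sin r\,\partial_r$ and $\Lambda=\cos^2r$. Then $U$ is the open northern hemisphere. The geodesics from $x_0$ are the meridians with $\dot r=1-\sin r$. Each point of $U\setminus\{x_0\}$ is reached by exactly one of them.
\end{example}

\begin{example}\label{ex:strong}
\emph{Corollary~\ref{cor:iff} fails without the assumption $\Lambda\ge0$.} We construct a metric \eqref{g} on $S^2\times\R$ with two properties. First, any two points of $S^2$ are joined by the projection of a future-pointing timelike curve. Second, for suitable $x_0\neq x_1$, exactly one future-pointing lightlike geodesic joins $(x_0,0)$ to $\{x_1\}\times\R$. The construction was suggested by Fiedorowicz's finite monoid with classifying space $S^2$ \cite{Fie}.

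Let $S^2=\R^2\cup\{\infty\}$ and $x_0=\infty$, and write $(x,y)=e^\rho(\cos\theta,\sin\theta)$. Let $g_0$ be a smooth rotationally symmetric metric, conformal to the Euclidean one and equal to $\de\rho^2+\de\theta^2$ for $|\rho|\le2$. Choose smooth functions $\mu,\chi\colon\R\to[0,1]$ such that
\begin{itemize}
\item $\mu=1$ for $\rho\le-2$, $\mu>0$ exactly for $\rho<0$, and $-1<\mu'\le0$;
\item $\chi=1$ for $\rho\le1$, and $\chi=0$ for $\rho\ge2$.
\end{itemize}
For a small $\eps\in(0,1/4)$, set
\[
W=-\mu(\rho)\cos2\theta\,\partial_\rho+\chi(\rho)\sin2\theta\,\partial_\theta,\qquad\omega=-g_0(W,\cdot),\qquad\Lambda=\eps^2-\|W\|^2 .
\]
Near the origin, $W=-x\partial_x+y\partial_y$. The vector $(v,1)$ is timelike if and only if $\|v-W\|<\eps$, and $H=\eps\|p\|+p(W)$.

Adding to $W$ a radial field of norm $\eps/2$ joins every point of $\{\mu<\eps/4\}$ to $x_0$, in both directions. Every orbit of $W$ off the coordinate axes lies in this set for large positive and for large negative times. Finally, each point can reach, and can be reached from, points off the axes. This proves the first property.

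On the cotangent bundle of the disc $\{\rho\le1\}$, define
\begin{gather*}
P_1=\mu p_\rho\cos\theta-p_\theta\sin\theta,\qquad P_2=\mu p_\rho\sin\theta+p_\theta\cos\theta,\\
R=e^{-2\rho}(P_1^2-P_2^2)-p_\rho|p_\rho| .
\end{gather*}
Near the origin we have $e^{-\rho}(P_1,P_2)=(p_x,p_y)$, so $R$ is $C^1$. Along the Hamiltonian flow of $p(W)$, the product $\mu p_\rho$ is constant, and
\[
\dot P_1=2P_1\sin^2\theta,\qquad\dot P_2=-2P_2\cos^2\theta,\qquad\dot p_\rho=\mu'p_\rho\cos2\theta .
\]
Hence, where $R=0$,
\[
\dot R=2e^{-2\rho}\big(P_1^2+P_2^2+(\mu-\mu'-1)(P_1^2-P_2^2)\cos2\theta\big).
\]
This is positive for $p\ne0$. For $\rho<0$, the reason is that $|\mu-\mu'-1|<1$; over the origin the value is $2(p_x^2+p_y^2)$. For $0\le\rho\le1$, the value is $2e^{-2\rho}(1+\cos^22\theta)p_\theta^2$, and $R=0$ forces $p_\theta\ne0$. By homogeneity and compactness, $\dot R>0$ on $\{R=0,\ p\neq0\}$ also along the flow of $H$, if $\eps$ is small.

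The rays from $x_0$ have $p_\theta=0$ and $\dot\rho<0$ until they reach $\rho=0$. During this time they pass exactly once through each point of $\{\rho>1\}$. They cross $\rho=1$ with $R=p_\rho^2>0$, so $R$ stays positive while $\rho\le1$.

Suppose that such a ray comes back to $\rho=1$. Just before its first return it crosses the strip $0\le\rho\le1$ from $\rho=0$. In the strip $p_\rho$ is constant and $\dot\rho=\eps p_\rho/\|p\|$, so $p_\rho>0$. Then $R>0$ gives $\cos2\theta<0$ and $w:=p_\rho/|p_\theta|<1$. Moreover,
\[
\dot\rho\le\eps w,\qquad\dot w=2w\cos2\theta,\qquad(\cos2\theta)^{\textstyle\cdot}\le-2\sin^22\theta+2\eps .
\]
The last expression is at most $-1$ when $\cos2\theta\in[-1/2,0]$. So, from time $1/2$ after entering the strip, we have $\cos2\theta\le-1/2$ and $\dot w\le-w$. The total increase of $\rho$ is therefore at most $3\eps/2<1$, a contradiction. Thus the second property holds for every $x_1\in\R^2$ with $\rho>1$.
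\end{example}

\end{document}
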